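# Sharp rates of convergence to quasi-stationarity in all Wasserstein distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oçafrain proved that a Bakry–Émery condition on the Doob transform of an absorbed diffusion gives exponential convergence to quasi-stationarity in total variation and in $W_1$. He asked whether a logarithmic Sobolev inequality gives convergence in $W_p$. Under his Bakry–Émery hypotheses alone, we prove convergence in every $W_p$, $p<\infty$, at the rate of the spectral gap $\lambda$. Under a logarithmic Sobolev inequality alone, on an arbitrary domain, we obtain the rate $\lambda\min(1,\frac12+\frac1p)$. Both rates are optimal. We also show that finite initial entropy does not suffice for convergence.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^d$ be open and connected, and let $V\in C^2(\mathbb R^d)$. Assume that $\gamma=e^{-V}1_D\,dx$ is finite, and normalize it so that $\gamma(D)=1$. Let $X$ solve
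$$dX_t=\sqrt2\,dB_t-\nabla V(X_t)\,dt$$
until its lifetime $\tau$ in $D$. For an initial law $\mu$, put $\mu_t=\mathbb P_\mu(X_t\in\cdot\mid\tau>t)$.

The killed semigroup $P_t$ is symmetric on $L^2(\gamma)$, with generator $L=\Delta-\nabla V\cdot\nabla$. Its form is $\mathcal E(F)=\gamma(|\nabla F|^2)$, defined on the form closure $H$ of $C_c^\infty(D)$. Let $\eta\in H$ be the positive ground state, with $L\eta=-\lambda_0\eta$ and $\gamma(\eta^2)=1$. Set
$$Z=\gamma(\eta),\qquad \alpha=\eta\gamma/Z,\qquad \beta=\eta^2\gamma,\qquad U=V-2\log\eta .$$
Then $\alpha$ is quasi-stationary, and $\beta$ is reversible for the Doob transform $Q_tG=e^{\lambda_0t}P_t(\eta G)/\eta$. Let $\lambda$ be the spectral gap of $Q_t$, which is the distance from $\lambda_0$ to the rest of the spectrum of $-L$.

Write $\eta\circ\mu=\eta\mu/\mu(\eta)$, and define
$$h=\frac{d(\eta\circ\mu)}{d\beta},\qquad \chi_q(\mu)=\|h-1\|_{L^q(\beta)},$$
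with $\chi_q(\mu)=\infty$ if $h$ does not exist. We use four hypotheses.

* **(BE)** There is $\eta\in C^2(D)\cap C(\overline D)\cap L^2(\gamma)$, positive in $D$ and zero on $\partial D$, with $L\eta=-\lambda_0\eta$ and $\operatorname{Hess}U\ge\kappa\,\mathrm{Id}$ for some $\kappa>0$.
* **(LS)** The ground state exists, and $\operatorname{Ent}_\beta(G^2)\le C\beta(|\nabla G|^2)$ for all $G\in C_c^\infty(D)$.
* **(S)** The spectrum is discrete, that is, $H$ embeds compactly in $L^2(\gamma)$.
* **(R)** $D$ is convex, and either (R1) $\operatorname{Hess}U\ge-K\,\mathrm{Id}$ for some $K\ge0$, or (R2) $|\nabla V(x)|\le C(1+|x|)^m$ for some $m\ge 0$.

Lemma 5 shows that (BE) implies (LS), (R) and $\lambda\ge\kappa$, and that (LS) implies (S).

### Previous results

Condition (BE) is the hypothesis of Oçafrain's main theorem [O, Theorem 1]. That theorem gives
$$\|\mu_t-\alpha\|_{TV}\le C\chi_2(\mu)e^{-\kappa t}.$$
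If also $\gamma(|x|^2)<\infty$, it gives the same bound in $W_1$ after a time depending on $\mu$. Remark 7 of [O] asks whether (LS) can be used to treat $W_p$, and leaves this open.

Convergence in total variation, possibly weighted, is known under Poincaré, Lyapunov or compactness assumptions [O, Theorem 3], [CV], [KS]. It can be combined with the inequality [V, Theorem 6.15]
$$W_p(\nu,\nu')^p\le2^{p-1}\int|x|^p\,d|\nu-\nu'|.\tag{1}$$
When $\gamma(|x|^{2p})<\infty$, [O, Theorem 3] and (1) give the rate $\lambda/p$. To my knowledge, this was the best general rate in our setting.

There are related results in other settings. Champagnat, Strickler and Villemonais [CSV] treat $W_1$ for bounded metrics and soft killing. Del Moral and Horton [DH] treat $W_2$ in Gaussian models with quadratic killing. Wang and Wu [WW] find exact $W_2$ rates for time-averaged conditional laws on compact manifolds, where the limit is $\beta$ rather than $\alpha$. Without killing, a Poincaré inequality gives $W_2\le C\chi_2$ [Li], and $W_p$ contraction under dissipativity at infinity is studied in [M].

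### New results

**Theorem 1.** Assume (BE). For every $p\in[1,\infty)$ and $q>1$ there are $C,T<\infty$ such that, for all $\mu$ and all $t\ge T$,
$$W_p(\mu_t,\alpha)\le C\chi_q(\mu)\,e^{-\lambda t}\le C\chi_q(\mu)\,e^{-\kappa t}.$$

Compared with [O], this covers every finite $p$ with no loss of rate and no moment assumption. It also allows any $q>1$, and the waiting time does not depend on $\mu$.

Theorem 1 is a special case of the next result. Put
$$\theta_p=\begin{cases}1&\text{if }p\le2\text{ or (R) holds},\\ \frac12+\frac1p&\text{otherwise.}\end{cases}$$

**Theorem 2.** Assume (LS). For every $p\in[1,\infty)$ and $q>1$ there are $C,T<\infty$ such that, for all $\mu$ and all $t\ge T$,
$$W_p(\mu_t,\alpha)\le C\big(\chi_q(\mu)\,e^{-\lambda t}\big)^{\theta_p}.$$

For a fixed initial law, discrete spectrum is enough.

**Theorem 3.** Assume (S) and $\gamma(|x|^{2p})<\infty$. If $\chi_2(\mu)<\infty$, then $W_p(\mu_t,\alpha)=O(e^{-\theta_p\lambda t})$.

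The condition $\chi_2(\mu)<\infty$ means $d\mu/d\gamma\in L^2(\gamma)$. It holds for $\mu_1$ whenever $\mu$ has compact support in $D$, because the heat kernel is locally bounded on the diagonal. So all these rates hold for compactly supported laws, including Dirac masses.

Theorem 3 requires no knowledge of $\eta$. Its assumptions hold for every bounded $D$, and for every $D$ when $\operatorname{Hess}V\ge\kappa\,\mathrm{Id}$. In these cases it gives the rate $\lambda$ in $W_2$, with no regularity of $\partial D$ and without the product structure of [O, Theorem 2]. We do not claim $\lambda\ge\kappa$ in that generality.

To state the sharpness results, put $\Lambda_p(\mu)=-\limsup_{t\to\infty}t^{-1}\log W_p(\mu_t,\alpha)$.

**Theorem 4.**

(a) Under (S), there is $\mu$ with $h$ bounded and $\liminf_{t\to\infty} e^{\lambda t}W_1(\mu_t,\alpha)>0$.

(b) There is a diffusion on a convex domain satisfying (LS), and a law $\mu$ with $h$ bounded, such that $\Lambda_p(\mu)=(\frac12+\frac1p)\lambda$ for all $p\ge2$.

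(c) For every $\varepsilon>0$ there is a diffusion with $\lambda\ge1$ and all moments of $\gamma$ finite, and a law $\mu$ with $\chi_2(\mu)<\infty$, such that $\Lambda_p(\mu)\le(\lambda+\varepsilon)/p$ for all $p\ge1$.

(d) There is a diffusion satisfying (BE), and laws $\mu$ with $\beta(h\log h)$ arbitrarily small, for which $\mu_t$ does not converge weakly to $\alpha$.

The optimal general rates are therefore as follows.

| Hypothesis on the Doob transform | Rate in $W_p$ |
|---|---|
| Poincaré inequality, with $\gamma(\lvert x\rvert^{2p})<\infty$ | $\lambda/p$ |
| Logarithmic Sobolev inequality | $\lambda\min(1,\frac12+\frac1p)$ |
| Bakry–Émery condition | $\lambda$ |

Part (d) shows that $\chi_q$ cannot be replaced by the entropy, which is the quantity considered in [O, Remark 7]. Our constants depend on $D$ and $V$ and are not explicit.

The difficulty is that the hypotheses concern $\beta$, whereas mass must be transported to $\alpha$, and these measures are not comparable. We prove Poincaré inequalities for $\alpha$ itself, with an arbitrarily small loss of integrability (Section 4). A transport lemma (Section 3) turns them into Wasserstein bounds.

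## 2. Preliminaries

The generator of $Q_t$ is $\tilde L=\Delta-\nabla U\cdot\nabla$. Multiplication by $\eta$ is unitary from $L^2(\beta)$ to $L^2(\gamma)$, and it conjugates $\tilde L$ to $L+\lambda_0$. The form of $Q_t$ is $\beta(|\nabla G|^2)$ on $\tilde H=H/\eta$. This space is the closure of $C_c^\infty(D)$, and it contains the bounded Lipschitz functions. Since $Q_t1=1$, the associated diffusion stays in $D$ forever. By symmetry,
$$\mu_t=\frac{h_t\,\alpha}{\alpha(h_t)},\qquad h_t=Q_th.\tag{2}$$

Cauchy–Schwarz gives
$$\|F\|_{L^r(\alpha)}\le Z^{-1/r}\min\big(\|F\|_{L^{2r}(\beta)},\|F\|_{L^{2r}(\gamma)}\big).\tag{3}$$
A Poincaré inequality implies an exponential moment [BGL, §4.4]. So if $\lambda>0$, then $\beta$ has all moments, and by (3) so does $\alpha$. Since $\alpha(\eta)=\alpha(1/\eta)=1/Z$, we also have $\log\eta\in L^r(\alpha)$ for all $r<\infty$.

**Lemma 5.** (BE) implies (LS), (R) and $\lambda\ge\kappa$. (LS) implies (S).

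*Proof.* Assume (BE). Let $w=(\eta-\varepsilon)^+$, and let $\zeta\in C_c^\infty(\mathbb R^d)$ satisfy $|\zeta|,|\nabla\zeta|\le1$. Then $\zeta w$ has compact support in $D$. Testing the equation for $\eta$ against $\zeta^2w$ gives
$$\mathcal E(\zeta w)=\lambda_0\gamma(\zeta^2\eta w)+\gamma(w^2|\nabla\zeta|^2)\le|\lambda_0|+1.$$
Letting $\zeta\to1$ and $\varepsilon\to0$ shows that $\eta\in H$. Being a positive eigenfunction, it is the ground state.

The set of pairs $(x,y)\in D^2$ with $[x,y]\subset D$ is open and nonempty. It is also closed in $D^2$. Indeed, along a convergent sequence of such pairs, convexity of $U$ on the segments bounds $U$ from above. Hence $\eta\ge c>0$ on the limiting segment, which therefore avoids $\partial D$. By connectedness, $D$ is convex.

The Bakry–Émery criterion on convex sets [BL] now gives (LS) and $\lambda\ge\kappa$, and (R1) holds with $K=0$.

Under (LS), bounded subsets of $\tilde H$ are uniformly square integrable. They are locally precompact by Rellich's theorem, so they are precompact in $L^2(\beta)$. This is (S). ∎

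The next lemma is a standard Moser-type iteration.

**Lemma 6.** Assume (S), and let $(\pi,A)$ be $(\gamma,L)$ or $(\beta,\tilde L)$. Suppose that $w$ lies in the domain of $A$ and that $-Aw=aw+\varphi$, with $a\ge0$ and $\varphi$ bounded. Then for every $n<\infty$,
$$\|w\|_{L^n(\pi)}\le C_{n,a}\big(\|w\|_{L^2(\pi)}+\|\varphi\|_\infty\big).$$

*Proof.* Normalize the bracket to be 1. For $n\ge4$, let $w_M=|w|\wedge M$ and $F=w\,w_M^{n/2-1}$. Testing the equation against $w\,w_M^{n-2}$ gives
$$\pi(|\nabla F|^2)\le n\big((a+1)\pi(F^2)+1\big).$$
By compactness, $\pi(F^2)\le\varepsilon\pi(|\nabla F|^2)+C_\varepsilon\pi(|F|)^2$ for every $\varepsilon>0$. Take $\varepsilon$ small and let $M\to\infty$. This gives $\pi(|w|^n)\le C(1+\pi(|w|^{n/2})^2)$. Iterate over $n=4,8,\dots$ ∎

In particular, under (S) we have $\eta\in L^n(\gamma)$ for all finite $n$, and every eigenfunction of $\tilde L$ lies in $L^n(\beta)$ for all finite $n$.

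## 3. A transport lemma

In this section $\alpha$ may be any absolutely continuous probability measure on $\mathbb R^d$ with all moments finite. Norms are taken with respect to $\alpha$, and primes denote conjugate exponents.

**Lemma 7.** Let $p,k\in(1,\infty)$ satisfy $\theta:=\frac1k+\frac1p\le1$. Suppose that for some $s\in(1/\theta,k]$,
$$\inf_{c\in\mathbb R}\|f-c\|_s\le C\|\nabla f\|_k\quad\text{for all bounded Lipschitz }f.\tag{4}$$
Then there are $r,C<\infty$ such that every probability density $g$ with respect to $\alpha$ satisfies
$$W_p(g\alpha,\alpha)\le C(\delta^\theta+\delta),\qquad\delta=\|g-1\|_r.$$

The case $\theta=1$ also follows from Ledoux's negative Sobolev bound [Le, Theorem 2]. The case $\theta<1$ is what produces the exponent $\frac12+\frac1p$. The use of the Hopf–Lax semigroup follows [BoGL].

*Proof.* Put $b=s\theta>1$, and choose $r$ with $1<r'<b$. We may assume $0<\delta<\infty$, so that $g\alpha$ has all moments.

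*Step 1: reduction.* For $0<u\le1$, let $\nu_u=(1-u)\alpha+ug\alpha$. By convexity,
$$W_p(g\alpha,\nu_u)\le(1-u)^{1/p}W_p(g\alpha,\alpha).$$
The triangle inequality then gives $W_p(g\alpha,\alpha)\le(p/u)W_p(\nu_u,\alpha)$. Take $u=\min(\frac12,\frac1{16\delta})$. It thus suffices to prove $W_p(g\alpha,\alpha)\le C\delta^\theta$ when
$$\varphi:=g-1\ge-\tfrac12,\qquad\delta\le\tfrac1{16}.$$

For bounded Lipschitz $f$, set
$$F(x)=\inf_z\{f(z)+|x-z|^p\},\qquad\omega=f-F\ge0,\qquad J=\alpha(\omega).$$
By Kantorovich duality, $W_p(g\alpha,\alpha)^p$ is the supremum over $f$ of $\alpha(\varphi F)-J$. Adding a constant to $f$, we assume that $0$ is a median of $F$. By definition,
$$F(x)-F(z)\le\omega(z)+|x-z|^p.\tag{5}$$

*Step 2: a level-set estimate.* Put $A=J^{1/(k\theta)}$. We claim that
$$\alpha(|F|\ge y)\le C(A/y)^b\qquad(0<y\le1).\tag{6}$$
Let $w$ be either $F/y$ or $1+F/y$, truncated to $[0,1]$. Then $m:=\min\{\alpha(w=0),\alpha(w=1)\}$ equals $\alpha(F\ge y)$ or $\alpha(F\le-y)$, respectively. Let $\ell=y^{1/p}\le 1$, and define
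$$w_u(z)=\sup_x\big\{w(x)-u^{1-k'}(|x-z|/\ell)^{k'}\big\},\qquad0<u\le1.$$
Then $w\le w_u\le w_1\le1$. By the Hopf–Lax formula, $w_u(z)$ is Lipschitz in $(u,z)$, starts from $w$, and satisfies $\partial_uw_u=c_k\ell^k|\nabla w_u|^k$ almost everywhere.

The supremum defining $w_1$ can be restricted to $|x-z|\le\ell$. There $(|x-z|/\ell)^{k'}\ge|x-z|^p/y$, because $k'\le p$. So (5) gives $w_1-w\le\omega/y$. Put $j=J/y$. Integrating the Hamilton–Jacobi equation, we find $u\in(0,1]$ with
$$\alpha(w_u-w)\le j,\qquad\alpha(|\nabla w_u|^k)\le Cj\ell^{-k}.$$

Suppose first that $j\le m/4$. By Markov's inequality, $w_u\le\frac12$ on a set of mass at least $m/2$. Also $w_u=1$ on a set of mass at least $m$. Hence $\inf_c\|w_u-c\|_s\ge\frac14(m/2)^{1/s}$, and (4) gives
$$m^{k/s}\le Cj\ell^{-k}.$$
If $j>m/4$, the same bound holds because $m^{k/s}\le m$ and $\ell\le1$. Since $j\ell^{-k}=(A/y)^{k\theta}$, this proves (6).

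*Step 3: conclusion.* Fix a ball $B(0,R)$ of mass at least $\frac34$, and let $\rho(x)=(R+|x|)^p$. The ball contains a point $x_0$ with $F(x_0)\ge0$. It also contains a point $z_0$ with $F(z_0)\le0$ and $\omega(z_0)\le4J$. By (5),
$$-\omega-\rho\le F\le4J+\rho.$$
As $\varphi\ge-\frac12$, it follows that
$$\varphi F\le|\varphi|\big(|F|1_{|F|<1}+\rho1_{|F|\ge1}+4J\big)+\omega/2.$$
Since $r'<b$, integrating (6) gives $\|F1_{|F|<1}\|_{r'}\le CA$. Hölder's inequality, the moment assumption and (6) give
$$\|\rho1_{|F|\ge1}\|_{r'}\le C\alpha(|F|\ge1)^{1/b}\le CA.$$
Therefore, by Young's inequality,
$$\alpha(\varphi F)-J\le C\delta A-\tfrac14J=C\delta A-\tfrac14A^{1+k/p}\le C\delta^{1+p/k}=C\delta^{p\theta}.\qquad∎$$

## 4. Poincaré inequalities for the quasi-stationary distribution

**Proposition 8.** Assume (S), and let $\alpha$ be the quasi-stationary distribution.

(i) Inequality (4) holds for $k=2$ and every $s\in[1,2)$.

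(ii) If (R) also holds, then (4) holds whenever $1\le s<k<\infty$.

### Proof of (i)

We combine a ground-state Hardy inequality with truncation in the manner of Maz'ya. Choose $a\in(\frac12,1)$ and $\varepsilon\in(0,1)$ with $(2-\varepsilon)/(2a)>s$. Let $f$ be Lipschitz with $0\le f\le1$. For $M\ge1$, put $\eta_M=\eta\wedge M$, $F=f\eta_M^a$, and
$$I=\int_{\eta<M}f^2\eta^{2a-2}|\nabla\eta|^2\,d\gamma,\qquad \Gamma=M\gamma(|\nabla f|^2\eta)+\beta(\eta>M).$$

Testing the equation for $\eta$ against $(\eta-M)^+$ gives
$$\int_{\eta>M}|\nabla\eta|^2\,d\gamma\le\lambda_0\,\beta(\eta>M).\tag{7}$$
Next test it against $f^2[(\eta_M+\sigma)^{2a-1}-\sigma^{2a-1}]\in H$, and let $\sigma\downarrow0$. Monotone and dominated convergence give
$$(2a-1)I=\lambda_0\gamma(f^2\eta\,\eta_M^{2a-1})-2\gamma(f\eta_M^{2a-1}\nabla f\cdot\nabla\eta).\tag{8}$$
In particular $I<\infty$. The case $f=1$ shows that $(\eta_M+\sigma)^a-\sigma^a$ is bounded in $H$ as $\sigma\downarrow0$. Hence $\eta_M^a\in H$ and $F\in H$.

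The first term on the right of (8) is at most $\lambda_0(\gamma(F^2)+\Gamma)$. For the second term, note that $\eta_M^{2a}\le M\eta$. The region $\{\eta<M\}$ contributes at most $2\sqrt{I\Gamma}$. By (7), the region $\{\eta>M\}$ contributes at most
$$\int_{\eta>M}\big(M^2|\nabla f|^2+|\nabla\eta|^2\big)\,d\gamma\le(1+\lambda_0)\Gamma.$$
Thus $I\le C(\gamma(F^2)+\Gamma)$, and
$$\mathcal E(F)\le2\Gamma+2I\le C_0\big(\gamma(F^2)+\Gamma\big),$$
where $C_0$ does not depend on $f$ or $M$.

By (S), there is a smooth connected open set $\Omega\Subset D$ such that
$$\int_{D\setminus\Omega}\Phi^2\,d\gamma\le\frac{\mathcal E(\Phi)+\gamma(\Phi^2)}{2C_0+2}\qquad\text{for all }\Phi\in H.$$
Apply this to $F$, and use that $\eta$ is bounded on $\Omega$. We obtain
$$\gamma(F^2)\le C\int_\Omega f^2\,dx+\Gamma.\tag{9}$$

Now let $g$ be bounded and Lipschitz, with $\|\nabla g\|_{L^2(\alpha)}\le1$ and $\int_\Omega g\,dx=0$. For $y\ge1$, take $f=(|g|/y)\wedge1$ and $M=y^\varepsilon$. The Poincaré inequality on $\Omega$ gives $\int_\Omega f^2dx\le Cy^{-2}$. Since $\eta\in L^n(\gamma)$ for all $n$, we have $\Gamma\le Cy^{\varepsilon-2}$. By Hölder's inequality and (9),
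$$Z\alpha(|g|\ge y)\le\Big(\int_{f=1}\eta^{2a}\,d\gamma\Big)^{\frac1{2a}}\le\big(\gamma(F^2)+\Gamma\big)^{\frac1{2a}}\le Cy^{-\frac{2-\varepsilon}{2a}}.$$
Hence $\|g\|_{L^s(\alpha)}\le C$. ∎

### Proof of (ii)

Let $|\varphi|\le1$ and $\alpha(\varphi)=0$, so that $\varphi\perp\eta$ in $L^2(\gamma)$. Let $\psi\perp\eta$ solve $(-L-\lambda_0)\psi=\varphi$. By the spectral gap and Lemma 6, $\|\psi\|_{L^n(\gamma)}\le C_n$ for all $n$. Define
$$v=\eta\nabla(\psi/\eta)=\nabla\psi-\psi\nabla\log\eta.$$
Since $-\tilde L(\psi/\eta)=\varphi/\eta$, every bounded Lipschitz $f$ satisfies
$$\alpha(\varphi f)=\alpha(v\cdot\nabla f).$$
We shall prove that, uniformly in $\varphi$,
$$\|v\|_{L^n(\alpha)}\le C_n\qquad\text{for all }n\in[2,\infty).\tag{10}$$

Assume (10) for now. By duality, $\|f-\alpha(f)\|_{L^1(\alpha)}\le C\|\nabla f\|_{L^{k_0}(\alpha)}$ for every $k_0>1$. Let $1<s<k$, and define $k_0>1$ by $1/k_0=1-1/s+1/k$. If $f$ has median zero, each of $(f^\pm)^s$ vanishes on a set of mass at least $\frac12$. Applying the last inequality to these functions gives
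$$\|f^\pm\|_s^s\le C\|(f^\pm)^{s-1}\nabla f\|_{k_0}\le C\|f^\pm\|_s^{s-1}\|\nabla f\|_k.$$
This is (4). It remains to prove (10).

**Case (R1).** We use the reverse logarithmic Sobolev inequality [BGL, §5.5]. For bounded $G\ge0$, it reads
$$|\nabla Q_tG|^2\le\frac{(1+Kt)^2}{t}\,Q_tG\cdot\operatorname{Ent}_{Q_t}G,\tag{11}$$
where $\operatorname{Ent}_{Q_t}G=Q_t(G\log G)-Q_tG\log Q_tG$. Because $U$ is singular at $\partial D$, we check it here by the coupling method of [ATW].

Let $Y$ be the $\tilde L$-diffusion started at $x$. Let $Y'$ start at $x'$ and solve the same equation, with the same noise and the additional drift
$$b_u=\Big(K+\frac1{t-u}\Big)(Y_u-Y'_u),\qquad u<t.$$
Set $b=0$ after the lifetime of $Y'$. Convexity of $D$ and (R1) give $|Y_u-Y'_u|\le(1-u/t)|x-x'|$ before that lifetime. So the martingale $N=-2^{-1/2}\int b\cdot dB$ satisfies
$$\langle N\rangle_t\le\sigma^2:=(1+Kt)^2|x-x'|^2/(2t).$$
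Under the equivalent measure with density $e^{N_t-\langle N\rangle_t/2}$, the process $Y'$ is an $\tilde L$-diffusion. Hence it stays in $D$, and $Y'_t=Y_t$. As $x'\to x$,
$$Q_tG(x')-Q_tG(x)=\mathbb E[N_tG(Y_t)]+O(\sigma^2).$$
For real $c$, the entropy inequality and the bound $\mathbb Ee^{cN_t}\le e^{c^2\sigma^2/2}$ give
$$c\,\mathbb E[N_tG(Y_t)]\le\operatorname{Ent}_{Q_t}G(x)+\tfrac12c^2\sigma^2Q_tG(x).$$
Optimizing in $c$ proves (11).

For every $c>0$ we have $\operatorname{Ent}_{Q_t}G\le c+Q_t(G\log_+(G/c))$. With this upper bound inserted, (11) extends by truncation to all nonnegative $G\in L^2(\beta)$.

For $w\in L^2(\gamma)$, put $T_tw=\eta\nabla Q_t(w/\eta)$. Suppose $w\ge0$ and $t\le1$. At the point $x$, take $G=w/\eta$ and $c=1/\eta(x)$. Using $\eta Q_t(\Phi/\eta)=e^{\lambda_0t}P_t\Phi$, we obtain
$$|T_tw|^2\le\frac Ct\,P_tw\,\Big[1+P_t\big(w\log_+w+w|\log\eta|\big)+|\log\eta|\,P_tw\Big].$$
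Hence
$$|T_tw|\le Ct^{-1/2}\Big[1+(1+|\log\eta|)P_tw+P_t\big(w^2+w|\log\eta|\big)\Big].$$
Since $\alpha P_t\le\alpha$, the operator $P_t$ is a contraction on every $L^n(\alpha)$. Also $\log\eta\in L^{2n}(\alpha)$. So the last bracket is bounded in $L^n(\alpha)$ when $\|w\|_{L^{2n}(\alpha)}\le1$. By linearity, for $w$ of any sign,
$$\|T_tw\|_{L^n(\alpha)}\le C_nt^{-1/2}\|w\|_{L^{2n}(\alpha)}.$$
Finally, $\psi/\eta=Q_1(\psi/\eta)+\int_0^1Q_t(\varphi/\eta)\,dt$ in $\tilde H$. Thus $v=T_1\psi+\int_0^1T_t\varphi\,dt$. Together with (3), this proves (10).

**Case (R2).** Put $r=r(x)=c(1+|x|)^{-m}$. Choose $c\le\frac14$ so small that $r|\nabla V|\le1$ on $D\cap B(x,4r)$. At this scale, the standard elliptic estimates hold with uniform constants.

Extend $\psi$ by zero, and let $S(x)=1+\sup_{B(x,2r)}|\psi|$. Local boundedness up to the boundary [GT, Theorem 8.25] gives
$$S(x)^n\le C\Big(1+r^{-d}\int_{B(x,4r)}|\psi|^n\,dy\Big).$$
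For $y\in D\cap B(x,4r)$, we have $r(y)\asymp r(x)$ and $e^{-V(y)}\asymp e^{-V(x)}$. Fubini's theorem therefore gives $\gamma(S^n)\le C_n$.

Fix $x\in D$, write $S=S(x)$, and let $\rho=\min(\operatorname{dist}(x,\partial D),r/4)$. We claim that
$$\sup_{B(x,\rho)}|\psi|\le CS\rho/r.\tag{12}$$
This is immediate if $\rho=r/4$. Otherwise, let $z\in\partial D$ be a nearest point to $x$. By convexity, we can choose coordinates $y$, centred at $z$ and rescaled by $r$, in which $D\subset\{y_d>0\}$. For $A=A(d)$ large, the barrier
$$b(y)=|y|^2+A(1-e^{-2y_d})$$
satisfies $r^2Lb\le-1$ on $D\cap\{|y|<1\}$. On $\overline D$ it is nonnegative, and it is at least 1 where $|y|=1$. Since $r^2|L\psi|\le(1+\lambda_0)S$ on $D\cap\{|y|<1\}$, the weak maximum principle gives
$$|\psi|\le(1+\lambda_0)Sb\le CS|y|$$
there. This proves (12).

The interior gradient estimate and Harnack's inequality [GT, Theorems 9.11 and 8.20] give
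$$|\nabla\psi(x)|\le C\sup_{B(x,\rho)}\big(\rho^{-1}|\psi|+\rho|L\psi|\big),\qquad|\nabla\log\eta(x)|\le C/\rho.$$
With (12), these yield $|v(x)|\le CS(x)(1+|x|)^m$. Now (10) follows from (3) and the finiteness of all moments of $\alpha$. ∎

## 5. Proofs of Theorems 1–3

Assume (S). For $p\ge2$, apply Lemma 7 and Proposition 8, with $k=p'$ if (R) holds and $k=2$ otherwise. For $p<2$, use $W_p\le W_2$. We obtain $r,C<\infty$ such that
$$W_p(g\alpha,\alpha)\le C(\delta^{\theta_p}+\delta),\qquad\delta=\|g-1\|_{L^r(\alpha)},$$
for all probability densities $g$. After normalization, it follows that
$$W_p\Big(\frac{g\alpha}{\alpha(g)},\alpha\Big)\le C\|g-1\|_{L^r(\alpha)}^{\theta_p}\quad\text{whenever }g\ge0\text{ and }\|g-1\|_{L^r(\alpha)}\le\tfrac12.\tag{13}$$

**Proof of Theorem 2.** Let $N=\max(2r,4)$ and $\varepsilon_t=\|h_t-1\|_{L^N(\beta)}$. By Gross's hypercontractivity theorem [BGL, §5.2], there are $t_1,t_2$ such that $Q_{t_1}:L^q(\beta)\to L^2(\beta)$ and $Q_{t_2}:L^2(\beta)\to L^N(\beta)$ are contractions. Using the spectral gap between these two steps, we get
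$$\varepsilon_t\le e^{-\lambda(t-T)}\chi_q(\mu)\qquad\text{for }t\ge T:=t_1+t_2.$$
It remains to show that $W_p(\mu_t,\alpha)\le C\varepsilon_t^{\theta_p}$. If $\varepsilon_t$ is below a suitable constant $\varepsilon_*>0$, this follows from (2), (3) and (13).

Suppose $\varepsilon_t\ge\varepsilon_*$. By Cauchy–Schwarz and $\eta\in L^4(\gamma)$,
$$1=\beta(h_t)^2\le\beta(h_t/\eta)\,\beta(h_t\eta)\le C\alpha(h_t)\,\varepsilon_t.$$
Together with (3), this gives $\|d\mu_t/d\alpha\|_{L^2(\alpha)}\le C\varepsilon_t^2$. For $n=\max(p,4)$ we thus have $\mu_t(|x|^n)\le C\varepsilon_t^2$. Since $2/n\le\frac12\le\theta_p$,
$$W_p(\mu_t,\alpha)\le C\varepsilon_t^{2/n}\le C\varepsilon_t^{\theta_p}.\qquad∎$$

**Proof of Theorem 1.** Combine Theorem 2 and Lemma 5. ∎

**Proof of Theorem 3.** Write $h_t=1+a_t+b_t$, where $a_t$ is the component of $h_t$ in the eigenspaces of $-\tilde L$ with eigenvalues in $(0,p\lambda]$. The sum of these eigenspaces is finite dimensional. By Lemma 6, (3) and the spectral theorem,
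$$\|a_t\|_{L^r(\alpha)}=O(e^{-\lambda t}),\qquad\|b_t\|_{L^2(\beta)}=O(e^{-p\lambda t}).$$
Put $g_t=(1+a_t)^+$ and $\nu_t=g_t\alpha/\alpha(g_t)$. Since $|g_t-1|\le|a_t|$, (13) gives $W_p(\nu_t,\alpha)=O(e^{-\theta_p\lambda t})$.

Since $h_t\ge0$, we also have $|g_t-h_t|\le|b_t|$. Hence
$$\alpha\big((1+|x|^p)|g_t-h_t|\big)\le Z^{-1}\|1+|x|^p\|_{L^2(\gamma)}\|b_t\|_{L^2(\beta)}=O(e^{-p\lambda t}).$$
Both $\alpha(g_t)$ and $\alpha(h_t)$ tend to 1, and $\alpha(|x|^pg_t)$ stays bounded. So $\int|x|^p\,d|\mu_t-\nu_t|=O(e^{-p\lambda t})$. By (1), $W_p(\mu_t,\nu_t)=O(e^{-\lambda t})$, and the triangle inequality finishes the proof. ∎

## 6. Proof of Theorem 4

### (a) The rate $\lambda$ cannot be increased

Bounded probability densities span a dense subspace of $L^2(\beta)$. So one of them, $h$, has a nonzero projection $\xi$ on the $\lambda$-eigenspace of $-\tilde L$. Take $\mu=h\alpha/\alpha(h)$. By (2) and (3),
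$$e^{\lambda t}\Big(\frac{d\mu_t}{d\alpha}-1\Big)\longrightarrow\xi-\alpha(\xi)\quad\text{in }L^1(\alpha).$$
The limit is nonzero because $\xi$ is not constant. Testing against a suitable bounded Lipschitz function proves (a).

### (b) The exponent $\frac12+\frac1p$

For $n\ge2$, let $w_n=e^{-n^3}$ and $I_n=[n,n+3w_n]$. Choose a smooth function $b$ on $\mathbb R$ such that:

* $b=1$ outside $\bigcup_n I_n$;
* $nw_n\le b\le1$ on $I_n$;
* $b=nw_n$ on the middle third of $I_n$.

Let $\nu$ be the probability measure with density $\varrho(y)\propto b(y)e^{-y^2/2}$. For large $y$,
$$\nu([y,\infty))\le\frac Cye^{-y^2/2},\qquad\int_0^y\frac{dz}{\varrho(z)}\le C\int_0^ye^{z^2/2}dz+C\sum_{2\le n\le y}\frac{e^{n^2/2}}n\le\frac Cye^{y^2/2}.$$
Thus $\nu([y,\infty))\,|\log\nu([y,\infty))|\int_0^y\varrho^{-1}$ is bounded. The left tail is Gaussian, so the same holds on the left. By the Bobkov–Götze criterion [BG], these two bounds imply a logarithmic Sobolev inequality for $\nu$.

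The one-dimensional diffusion associated with $\nu$ therefore has discrete spectrum. By Sturm–Liouville theory, its first nonzero eigenvalue $\lambda$ is simple and has an increasing eigenfunction $\xi$. Let $\lambda'>\lambda$ be the next eigenvalue.

Take $D=(0,\ell)\times\mathbb R$ with $3\pi^2/\ell^2>\lambda$, and $V(x)=-\log\varrho(x_2)+\log\ell$. Then $\eta\propto\sin(\pi x_1/\ell)$ and the spectral gap is $\lambda$. Condition (LS) holds by tensorization.

Let $h=h(x_2)$ be a bounded probability density with $\nu(h\xi)>0$, and let $\mu=h\alpha$. The second marginals of $\alpha$ and $\mu_t$ are $\nu$ and $h_t\nu$, where
$$h_t=1+ce^{-\lambda t}\xi+O(e^{-\lambda't})\quad\text{in }L^2(\nu),\qquad c>0.$$
For large $n$, we have $\int_{n+2w_n}^\infty\xi\,d\nu\ge e^{-n^2}$. The middle third of $I_n$ has $\nu$-mass at most $Cnw_n^2$. So every coupling $(Y,Y')$ of $h_t\nu$ and $\nu$ satisfies
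$$\mathbb P(Y\ge n+2w_n,\ Y'<n+w_n)\ge ce^{-\lambda t-n^2}-Ce^{-\lambda't}-Cnw_n^2.$$
Define $t_n$ by $\lambda t_n=2n^3-2n^2$. At $t=t_n$, the right side is at least $w_n^2$ for large $n$. Hence
$$W_p(\mu_{t_n},\alpha)\ge w_n^{1+2/p}=\exp\Big[-\Big(\frac12+\frac1p+o(1)\Big)\lambda t_n\Big].$$
Theorem 2 gives the matching upper bound.

### (c) A spectral gap alone gives only $\lambda/p$

We may assume $\varepsilon<1$. Take $V(x)=x_1$ and
$$D=\big((0,\infty)\times(0,1)\big)\setminus\bigcup_{n\ge2}\big\{x_1=n,\ |x_2-\tfrac12|\ge w_n\big\},$$
with widths $w_n>0$ to be chosen. This domain consists of the rooms $D_1=(0,2)\times(0,1)$ and $D_n=(n,n+1)\times(0,1)$, $n\ge2$, joined by small windows.

The first two Dirichlet eigenvalues of $-L$ in $D_1$ are $a=\frac14+\frac54\pi^2$ and $b=\frac14+2\pi^2$. The first eigenvalue in every other room is $b$.

Impose Neumann conditions on the windows, which decouples the rooms. As the windows shrink, the resulting eigenvalues converge to the Dirichlet ones, because points have zero capacity in the plane. By translation invariance of $L$, the convergence is uniform over the rooms. So if $\sup_nw_n$ is small enough, Dirichlet–Neumann bracketing shows that $-L$ on $D$ has an isolated ground state, with
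$$\lambda_0\le a,\qquad\lambda\ge b-\varepsilon-\lambda_0\ge1.$$
It also gives $\mathcal E(F)\ge(b-\varepsilon)\gamma(F^2)$ for every $F\in H$ that vanishes on $D_1$.

Let $\zeta$ vanish on $\{x_1\le n\}$. On $\{x_1>n\}$, let it be the logarithmic cutoff that is 0 within distance $w_n$ of $(n,\frac12)$ and 1 beyond distance $\sqrt{w_n}$. Then $\int|\nabla\zeta|^2dx\le C/|\log w_n|$, and
$$\mathcal E(\zeta\eta)=\lambda_0\gamma(\zeta^2\eta^2)+\gamma(\eta^2|\nabla\zeta|^2).$$
By local boundedness, $\eta\le C_n$ within distance 1 of $(n,\frac12)$, where $C_n$ does not depend on any of the widths. It follows that $\beta(x_1>n)\le C'_n/|\log w_n|$. Choose the widths so that this is at most $e^{-2n^3}$. By (3), $\alpha(x_1>n)\le Ce^{-n^3}$.

Take $\mu=\gamma$, so that $\chi_2(\mu)<\infty$ and $\mathbb P_\mu(\tau>t)\le e^{-\lambda_0t}$. The constant 1 dominates the Dirichlet ground state of $D_n$, normalized to have maximum 1. By domain monotonicity,
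$$\mu_t(x_1>n+\tfrac12)\ge ce^{-n-(b-\lambda_0)t}\ge ce^{-n-(\lambda+\varepsilon)t}.$$
At $t=n^2$ this gives
$$W_p(\mu_t,\alpha)^p\ge2^{-p}\big(ce^{-n-(\lambda+\varepsilon)n^2}-Ce^{-n^3}\big),$$
which proves (c).

### (d) Finite entropy is not enough

Take $D=\{x_1+x_2>0\}\subset\mathbb R^2$ and $V(x)=\frac12(x_1^2+2x_2^2)+\text{const}$. The spectrum is discrete, $\lambda_0>0$, and $\eta$ vanishes continuously on $\partial D$. Since the unkilled process is Gaussian and $D$ is convex, Prékopa's theorem shows that $P_t1$ is log-concave. So is the limit $Z\eta=\lim_{t\to\infty} e^{\lambda_0t}P_t1$. Thus (BE) holds with $\kappa=1$, and $\eta(x)\le Ce^{C|x|}$.

Fix $k\ge1$. For large $R$, let $B\subset D$ be the unit ball centred at $R(-1,e^{k+1})$. For the unkilled process started in $B$, the sum of the coordinates at time $t$ has mean
$$Re^{-t}(e^{k+1-t}-1)+O(1).$$
This is at least $c_kR$ on $[0,k]$, and at most $-c_kR$ at time $k+2$. The Gaussian fluctuations do not depend on the starting point. So for large $R$ and all $z\in B$,
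$$\mathbb P_z(\tau>k)\ge\tfrac12,\qquad\mathbb P_z(\tau>k+2)\le e^{-c_k'R^2}.$$
Now use $\eta=e^{\lambda_0(k+2)}P_{k+2}\eta$, the growth bound on $\eta$, and Cauchy–Schwarz. They give $\sup_B\eta\le e^{-c''_kR^2}$ for large $R$.

Let $\nu_k=\gamma(\cdot\mid B)$ and $m_k=\nu_k(\eta)$. Let $H_k$ be the relative entropy of $\eta\circ\nu_k$ with respect to $\beta$. Since $\log(1/\gamma(B))=O(R^2)$,
$$m_kH_k=\nu_k\Big(\eta\log\frac1{m_k\gamma(B)\eta}\Big)\longrightarrow0\qquad(R\to\infty).$$
Given $\varepsilon>0$, choose $R=R_k$ so large that $m_k\le1$ and $m_kH_k\le\varepsilon$. Put
$$\mu=\frac\alpha2+\sum_{k\ge1}\frac{\nu_k}{2k(k+1)}.$$
Then $\frac12\le\mu(\eta)<\infty$, and convexity of the entropy gives $\beta(h\log h)\le\varepsilon$. On the other hand,
$$\mathbb P_\mu(\tau>k)\ge\frac1{4k(k+1)}.\tag{14}$$

Suppose that $\mu_t\to\alpha$ weakly. Since $P_11$ is bounded and continuous on $D$,
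$$\frac{\mathbb P_\mu(\tau>k+1)}{\mathbb P_\mu(\tau>k)}=\mu_k(P_11)\longrightarrow e^{-\lambda_0}<1.$$
The survival probability would then decay exponentially, contradicting (14). ∎
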